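\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\scB}{\mathcal{B}}
\newcommand{\scC}{\mathcal{C}}
\newcommand{\scD}{\mathcal{D}}
\newcommand{\scE}{\mathcal{E}}
\newcommand{\scF}{\mathcal{F}}
\newcommand{\scH}{\mathcal{H}}
\newcommand{\scO}{\mathcal{O}}
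\newcommand{\scR}{\mathcal{R}}
\newcommand{\scS}{\mathcal{S}}
\newcommand{\scT}{\mathcal{T}}
\newcommand{\scU}{\mathcal{U}}
\newcommand{\scY}{\mathcal{Y}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Stabn}{\mathrm{Stab}_{\mathrm{n}}}
\newcommand{\mual}{\mu_{\mathrm{alg}}}
\newcommand{\muge}{\mu_{\mathrm{geom}}}
\newcommand{\ex}[1]{\langle #1\rangle_{\mathrm{ex}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coh}{coh}

\title[Explicit constellations and Bridgeland stability]
{Explicit $G$-constellations and Bridgeland stability conditions for dihedral reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G\subset\GL_2(\bC)$ be a dihedral reflection group. On each smooth contraction of the maximal resolution of $\bC^2/G$ we write down a family of $G$-constellations, and we check by linear algebra that it is universal for an explicit cone of King parameters. This gives short proofs of Ishii's conjecture for $G$, first established by Capellan, and of Nimura's two theorems on Bridgeland stability conditions on the associated root stack.
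\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
For a finite subgroup $G\subset\GL_2(\bC)$ and a generic King parameter $\theta$, the moduli space $M_\theta$ of stable $G$-constellations is a resolution of $\bC^2/G$. In analogy with the Craw--Ishii conjecture in dimension three \cite{CI}, Ishii predicted which resolutions occur.

\begin{conjecture}[\cite{Ishii}]\label{cj:ishii}
The resolutions of $\bC^2/G$ of the form $M_\theta$, with $\theta$ generic, are exactly those dominated by the maximal resolution of $(\bC^2/G,B)$, where $B$ is the boundary divisor of the quotient map.
\end{conjecture}

Ishii showed that $M_\theta$ is always dominated by the maximal resolution, so the problem is to realize each smooth contraction of the latter. Capellan \cite{Capellan} did this for dihedral reflection groups. Nimura \cite{N1} derived the same result from two theorems on Bridgeland stability, and has since proved the conjecture for all $G$ \cite{N2}. The purpose of this paper is to prove the theorems of \cite{N1} by a direct computation.

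\subsection{Bridgeland stability}
From now on $G$ is a dihedral reflection group and $H=G\cap\SL_2(\bC)$. Let $Y_H$ be the $H$-Hilbert scheme of $\bC^2$. The coarse space $Y$ of the stack $\scY=[Y_H/(G/H)]$ is the maximal resolution, and the McKay correspondence is an equivalence
\[
\Phi\colon D_c(\scY)\xrightarrow{\ \sim\ }D_c([\bC^2/G]).
\]
Let $v$ be the class of the pullback to $\scY$ of a skyscraper sheaf on $Y$. Let $\Stabn(\scY)$ be the space of stability conditions whose central charge takes the value $-1$ on $v$.

Two families of such stability conditions appear in \cite{N1}. The first, $\muge$, adapts Toda's description of the minimal model program of a surface by wall-crossing \cite{Toda}. Its hearts are built by repeated gluing and tilting. The second, $\mual$, comes from King stability as in Bayer--Craw--Zhang \cite{BCZ}, after a rotation and an application of $\Phi^{-1}$. We parametrize both by their central charges.

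\subsection{Main results}
We give new proofs of the following three statements of \cite{N1}.

\begin{maintheorem}\label{th:A}
There are connected open sets $\scU(X)\subset\Stabn(\scY)$, indexed by the smooth contractions $X$ of $Y$, with the following properties.
\begin{enumerate}
\item At every $\sigma\in\scU(X)$, the fine moduli space $M_\sigma(v)$ exists and is isomorphic to $X$.
\item When $X'$ is the blowup of $X$ at a point, the closures of $\scU(X)$ and $\scU(X')$ meet in a nonempty set of real codimension one.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{th:B}
The maps $\muge$ and $\mual$ agree wherever both are defined.
\end{maintheorem}

\begin{corollary}\label{cr:main}
There are GIT chambers $V(X)$, indexed by the smooth contractions $X$ of $Y$, such that $M_\theta\cong X$ for all $\theta\in V(X)$. When $X'$ is the blowup of $X$ at a point, the closures of $V(X)$ and $V(X')$ meet in real codimension one. In particular, Conjecture~\ref{cj:ishii} holds for $G$.
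\end{corollary}

We reverse the order of deduction in \cite{N1}. Write $|G|=2n$, $S=\bC[x,y]$, $u=xy$ and $w=x^n+y^n$. The smooth contractions of $Y$ form a chain $X_0,\dots,X_{\lfloor n/2\rfloor}$, and the ideal $L_k=(u^k,w)$ is invertible on $X_k$. Everything rests on the sheaf
\begin{equation}\label{eq:family}
\scS_k:=\scO_{X_k}\cdot S+L_k^{-1}(x^n-y^n)\cdot S\ \subset\ \bC(x,y).
\end{equation}
We show by hand that $\scS_k$ is the universal stable $G$-constellation on a cone $V_k$, and that $V_{k-1}$ and $V_k$ share a wall. This gives Corollary~\ref{cr:main}, and Theorem~\ref{th:A} follows by taking images under $\mual$. For Theorem~\ref{th:B} we use $\scS_k$ to see that each of Toda's hearts is a single tilt of the category of finite-dimensional modules.

\subsection{Relations with existing works}
The proofs in \cite{Capellan} and \cite{N2} pass to $\bC^3/G$. The first uses the description of its crepant resolutions and flops by Nolla de Celis and Sekiya \cite{NS}. The second uses the minimal model program for threefolds and Yamagishi's proof of the Craw--Ishii conjecture \cite{Yamagishi}. It covers all finite subgroups of $\GL_2(\bC)$ and also realizes blowdowns by wall-crossing, whereas our method is specific to dihedral groups.

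The proof in \cite{N1} stays in dimension two. It establishes the Harder--Narasimhan and support properties for the glued hearts, the latter through Bogomolov--Gieseker type inequalities, and then compares $\muge$ with $\mual$ by deformation.

None of these ingredients is used here. Our identification of $M_\theta$ needs only Nakayama's lemma, and does not even assume that $M_\theta$ is smooth or connected. Theorem~\ref{th:A} needs in addition the McKay equivalence and standard facts on stability conditions for categories of finite length. Theorem~\ref{th:B} also uses standard facts on t-structures, which are stated in \S\ref{sc:hearts}. From \cite{N1} we take only definitions.

Several of the objects below are known. Inequalities of the shape defining $V_k$ occur in \cite[\S6]{NS}, and $V_k$ turns out to be the region used in \cite{N1}. The family $\scS_k$ is the image under $\Phi$ of Nimura's family of pulled-back points, and the tautological bundles on $\scY$ were studied in \cite{Capellan}. Our charts are modelled on the description of $H$-clusters by Ito and Nakamura \cite{IN}. The generators in Lemma~\ref{lm:C} correspond to those found in \cite{N1}, following \cite{Toda}. What we add is the formula \eqref{eq:family}, the direct proof of its universality, and the direct identification of the hearts.

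\subsection{Plan of the paper}
Section~2 collects standard material. Section~3 proves Corollary~\ref{cr:main} and Theorem~\ref{th:A}. Section~4, which is not needed for these, recalls the definition of $\muge$ and proves Theorem~\ref{th:B}.

\subsection{Notation}
Schemes are of finite type over $\bC$. We write $\coh_c$ and $D_c$ for coherent sheaves and bounded complexes with proper support. The extension closure of a set of objects $\Sigma$ is $\ex{\Sigma}$. The category $\scE*\scE'$ consists of the objects $F$ that sit in a triangle $E\to F\to E'$ with $E\in\scE$ and $E'\in\scE'$. A \emph{heart} is the heart of a bounded t-structure.

\section{Preliminaries}

\subsection{Representations of dihedral groups}
Fix $n\ge1$ and a primitive $n$-th root of unity $\zeta$, and put $m=\lfloor n/2\rfloor$. The group $G=\langle\alpha,\beta\rangle$ acts on $S=\bC[x,y]$ by
\[
\alpha x=\zeta x,\qquad \alpha y=\zeta^{-1}y,\qquad \beta x=y,\qquad \beta y=x,
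\]
and $H=\langle\alpha\rangle$. A representation $M$ is the sum of its weight spaces $M_i$ $(i\in\bZ/n)$, on which $\alpha$ acts by $\zeta^i$. We have $\beta M_i=M_{-i}$, and $M_0=M_0^+\oplus M_0^-$ according to the sign of $\beta$.

An irreducible representation has \emph{level} $i\in\{0,\dots,m\}$ if its weights are $\pm i$. There are two characters $\rho_0^\pm$ of level $0$, with $\rho_0^+$ trivial. For $0<i<n/2$ there is one representation $\rho_i$ of level $i$, of dimension two. If $n=2m$, there are two characters $\rho_m^\pm$ of level $m$.

Put $u=xy$, $w=x^n+y^n$ and $\Delta=x^n-y^n$. Then $S^G=\bC[u,w]$, $\Delta^2=w^2-4u^n$, and
\begin{equation}\label{eq:Si}
S_i=S^Gx^i\oplus S^Gy^{n-i}\qquad(0\le i\le m).
\end{equation}
Indeed, $x^i$ and $y^{n-i}$ generate $S_i$ over $S_0=S^G[y^n]$. Their $S^G$-span is stable under $y^n$, since $y^nx^i=u^iy^{n-i}$ and $y^ny^{n-i}=wy^{n-i}-u^{n-i}x^i$. The sum is direct because $S$ has rank $2n$ over $S^G$.

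\subsection{Moduli space of \texorpdfstring{$G$}{G}-constellations}
By a \emph{module} we mean a finite-dimensional $G$-equivariant $S$-module, and $\scA$ denotes the category of modules. A representation is regarded as a module on which $x$ and $y$ act by zero. A \emph{$G$-constellation} is a module whose underlying representation is $\bC[G]$.

Let $\Theta$ be the space of real additive functions on representations of $G$ that vanish on $\bC[G]$. A nonzero module $M$ with $\theta(M)=0$ is \emph{$\theta$-stable} (resp.\ \emph{$\theta$-semistable}) if $\theta(N)>0$ (resp.\ $\geq0$) for all submodules $0\ne N\subsetneq M$ \cite{King}. The parameter $\theta$ is \emph{generic} if all semistable constellations are stable. The generic locus is a finite disjoint union of open convex cones, the \emph{GIT chambers}, and on each of them the set of stable constellations is constant \cite[Lemma 3.1]{CI}.

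A family of constellations over a scheme $T$ is a $G$-equivariant $\scO_T\otimes S$-module which is a vector bundle over $T$ and whose fibres are constellations. The space $M_\theta$ is defined by the functor of families with $\theta$-stable fibres, modulo line bundles on $T$.

\subsection{Maximal resolutions}\label{sc:max}
The boundary divisor on $X_0=\bC^2/G=\Spec\bC[u,w]$ is $B=\frac12D$, where $D=\{w^2=4u^n\}$. The maximal resolution is the resolution whose exceptional divisors are all the exceptional divisors over $X_0$ of discrepancy at most $0$ for this pair.

We define surfaces $X_k$ $(0\le k\le m)$, each covered by charts $U_0,\dots,U_k$:
\begin{align*}
U_j&=\Spec\bC[s,t],& s&=u^{j+1}/w,\quad t=w/u^j\qquad(0\le j<k),\\
U_k&=\Spec\bC[u,a],& a&=w/u^k.
\end{align*}
Namely, $\varphi_k\colon X_k\to X_{k-1}$ is the blowup of the origin in the last chart of $X_{k-1}$. For $j<k$ we have $u=st$ and $w=tu^j$ on $U_j$, and a point of $U_j$ lies in a later chart if and only if $s\neq0$ there.

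The exceptional curves of $X_k$ form a chain $C_1,\dots,C_k$, and $w/u^i$ is a coordinate on $C_i$. For $0\le i\le k$, the ideal $L_i=(u^i,w)\scO_{X_k}$ is invertible. It has degree $1$ on $C_i$ if $i\geq1$, and degree $0$ on the other curves. We write $c$ for the following local generator of $L_k$:
\[
c=w\ \text{ on }U_j\ (j<k),\qquad c=u^k\ \text{ on }U_k.
\]

The strict transform of $D$ in $X_k$ has the equation $\Delta^2/c^2$. This is $1-4s^2u^{n-2j-2}$ on $U_j$ for $j<k$, and $a^2-4u^{n-2k}$ on $U_k$. So the curve has multiplicity two at the centre of each blowup, and it is smooth in $X_m$. Hence every $C_i$ has discrepancy $0$, every exceptional divisor over $X_m$ has positive discrepancy, and $Y=X_m$ is the maximal resolution. Since $C_k$ is the only $(-1)$-curve on $X_k$, the smooth contractions of $Y$ over $X_0$ are exactly $X_0,\dots,X_m$.

\subsection{McKay correspondence for dihedral reflection groups}\label{sc:mckay}
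The double cover $\Spec(\scO_Y\oplus L_m^{-1}\Delta)$ of $Y$ is smooth, and crepant over $\bC^2/H$, by \S\ref{sc:max}. It is therefore the minimal resolution of $\bC^2/H$, which is $Y_H$ \cite{IN}. Let $R\subset Y_H$ be the ramification curve, and let $f_k\colon\scY\to X_k$ be the natural morphism.

The universal $H$-cluster gives a vector bundle $\scR$ on $Y_H$. It is a torsion-free quotient of $\scO_{Y_H}\otimes S$ with generic fibre $\bC(x,y)$, so $\scR=\scO_{Y_H}\cdot S\subset\bC(x,y)$. By \cite{KV} and \cite[Theorem 4.1]{IU}, the functor
\[
\Phi(E)=\bfR\Gamma(Y_H,E\otimes\scR)
\]
is an equivalence $D_c(\scY)\to D_c([\bC^2/G])=D^b(\scA)$. We use it to identify these categories. The numerical Grothendieck group is then the representation ring of $G$, and $v$ is the class of $\bC[G]$.

\subsection{Generalities on Bridgeland stability conditions}\label{sc:stab}
Stability conditions are numerical and have the support property. The central charge of a point of $\Stabn(\scY)$ can be written uniquely as
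\[
Z=-\lambda+\sqrt{-1}\,\theta,\qquad \theta\in\Theta,\quad\lambda(v)=1.
\]
The map $\Pi\colon\sigma\mapsto(\theta,\lambda)$ is a local homeomorphism \cite{Br07}. The change of parameters in \cite[\S4.2]{N1} is the passage to these coordinates.

Let $\Lambda$ be the open simplex of those $\lambda$ with $\lambda(v)=1$ that are positive on all irreducible representations. The category $\scA$ has finite length. Thus $(\theta+\sqrt{-1}\lambda,\scA)$ is a stability condition, which depends continuously on $(\theta,\lambda)\in\Theta\times\Lambda$; see \cite[Example 5.5]{Br07} and \cite[\S7.1]{BCZ}. Rotating it by a right angle gives a continuous section of $\Pi$,
\[
\mual\colon\Theta\times\Lambda\to\Stabn(\scY),\qquad
\mual(\theta,\lambda)=(-\lambda+\sqrt{-1}\,\theta,\ \scH_\theta).
\]
Here $\scH_\theta=\scF_\theta*\scT_\theta[-1]$, where
\begin{align*}
\scF_\theta&=\{M\in\scA\mid\theta(N)\ge0\text{ for all submodules }N\},\\
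\scT_\theta&=\{M\in\scA\mid\theta(Q)<0\text{ for all nonzero quotients }Q\}.
\end{align*}
The stable objects of phase $1$ are the stable modules of phase $\frac12$ before the rotation, that is, the $\theta$-stable modules. They are simple objects of $\scH_\theta$.

For $\sigma\in\Stabn(\scY)$, the space $M_\sigma(v)$ is defined by the following functor, as in \cite{BCZ}. It sends $T$ to the $T$-perfect complexes on $\scY\times T$, with support proper over $T$, whose derived fibres are stable objects of class $v$ in the heart of $\sigma$. These are taken modulo line bundles on $T$.

\section{Construction of the moduli spaces}

\subsection{Stable constellations}
Let $\Theta_+\subset\Theta$ be the cone on which $\theta(\rho)>0$ for every irreducible $\rho$ of positive level. Put $\eta_{-1}=-\infty$ and
\[
\eta_j=\theta(\rho_0^-)+\theta(\rho_1)+\dots+\theta(\rho_j)\qquad(0\le j\le m),
\]
where $\theta(\rho_m)$ stands for $\min\{\theta(\rho_m^+),\theta(\rho_m^-)\}$ if $n=2m$. On $\Theta_+$ we have $\eta_0<\dots<\eta_m$. For $0\le k\le m$, define
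\[
V_k=\{\theta\in\Theta_+\mid\eta_{k-1}<0<\eta_k\},\qquad
W_k=\{\theta\in\Theta_+\mid\eta_{k-1}=0\}.
\]
Each $V_k$ is a nonempty open convex cone, and $W_0$ is empty. For $k\ge1$, the set $W_k$ is nonempty and open in a hyperplane. Varying $\theta(\rho_0^-)$, and compensating with $\theta(\rho_0^+)$, shows that
\begin{equation}\label{eq:wall}
\text{each point of $W_k$ is the midpoint of a point of $V_{k-1}$ and a point of $V_k$.}
\end{equation}
These two points can be taken arbitrarily close to it.

Fix $k$ and $\theta\in V_k$. A nonzero module $N$ with $N_0=0$ has $\theta(N)>0$. The only other estimate we need is the following.

\begin{lemma}\label{lm:cyclic}
Let $N=Sz$ be a module with $N_0^-=\bC z\neq0$.
\begin{enumerate}
\item If $x^kz=0$, then $N_k=0$ and $\theta(N)<0$.
\item If $x^kz\ne0$ and $N_0^+=0$, then $\theta(N)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $S^G$ preserves $\bC z$, the space $N_i$ is spanned by $x^iz$ and $y^{n-i}z$ for $0\le i\le m$. In case (1) we also have $y^kz=0$, and $n-i\ge k$, so $N_i=\bC x^iz$. This vanishes for $i\ge k$, whence $\theta(N)\le\eta_{k-1}<0$. In case (2) we have $N_i\neq0$ for all $i\le k$, whence $\theta(N)\ge\eta_k>0$.
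\end{proof}

\begin{proposition}\label{pr:criterion}
Let $M$ be a constellation with $M_0^+=\bC e$ and $M_0^-=\bC e'$. Then $\theta$-semistability and $\theta$-stability of $M$ are both equivalent to
\begin{equation}\label{eq:star}
M=Se+Se',\qquad M_k=(Se)_k,\qquad x^ke'\ne0.
\end{equation}
\end{proposition}

\begin{proof}
Let $M$ be semistable. The quotient $M/(Se+Se')$ has no weight $0$ part and has $\theta\le0$, so it vanishes. Part (1) of the lemma, applied to $Se'$, gives $x^ke'\neq0$. If $Q=M/Se$ is nonzero, it is generated by the image of $e'$, and $\theta(Q)\le0$. By (2) this image is killed by $x^k$, and by (1) we get $Q_k=0$.

Conversely, assume \eqref{eq:star} and let $0\ne N\subsetneq M$. Then $N_0$ is $0$, $\bC e'$ or $\bC e$. In the first case $\theta(N)>0$. In the second, $\theta(N)\ge\theta(Se')>0$ by (2). In the third, $M/N$ is generated by the image of $e'$ and $(M/N)_k=0$, so $\theta(M/N)<0$ by (1).
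\end{proof}

\subsection{Construction of the family}
Recall the sheaf $\scS_k$ on $X_k$ defined in \eqref{eq:family}. It is stable under $S$ and $G$. Since $\Delta=w-2y^n$, it is generated on $U_j$, over $\scO_{X_k}\cdot S$, by
\[
e=1\qquad\text{and}\qquad g=y^n/c.
\]
These elements satisfy the following relations, which we call $(\mathrm R_j)$:
\begin{equation}\label{eq:relations}
\begin{aligned}
j<k:&\quad g+\beta g=e,\qquad y^{n-j}e=t\,x^jg,\qquad x^{j+1}g=s\,y^{n-j-1}e;\\
j=k:&\quad g+\beta g=ae,\qquad x^kg=y^{n-k}e.
\end{aligned}
\end{equation}
For an $S^G$-algebra $A$, write $S_A=A\otimes_{S^G}S$.

\begin{lemma}\label{lm:span}
Let $M$ be a $G$-equivariant $S_A$-module generated by $e\in M_0^+$ and $g\in M_0$. Suppose that $g+\beta g\in Ae$ and $x^kg\in Ay^{n-k}e$. Then
\[
M_i=Ax^ie+Ay^{n-i}e+Ax^ig\qquad(0\le i\le m).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Si} it suffices to show that $y^{n-i}g\in S_Ae$. The submodule $S_Ae$ is $G$-stable and contains $x^kg$. So it contains $y^k\beta g$, and hence $y^kg$. Now use $n-i\geq k$.
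\end{proof}

\begin{lemma}\label{lm:family}
Put $A=\scO(U_j)$. Then $\scS_k(U_j)$ is the equivariant $S_A$-module presented by a $G$-invariant generator $e$, an $H$-invariant generator $g$, and the relations $(\mathrm R_j)$. Its weight $i$ part has the $A$-basis
\[
x^ie,\ x^ig\quad(0\le i\le j),\qquad\qquad x^ie,\ y^{n-i}e\quad(j<i\le m).
\]
Moreover, $\scS_k$ is a family of $\theta$-stable constellations.
\end{lemma}

\begin{proof}
Let $N$ be the module with this presentation. Multiplying the relations by powers of $x$ and $y$, we find that $y^{n-i}e\in Ax^ig$ for $i\le j$, and that $x^ig\in Ay^{n-i}e$ for $i>j$ and for $i=k$. By Lemma~\ref{lm:span}, the listed pairs span. So $N$ is spanned over $A$ by $2n$ elements. It surjects onto $\scS_k(U_j)$, whose generic fibre $\bC(x,y)$ is the regular representation over $\bC(u,w)$. Hence the surjection is an isomorphism, the listed pairs are bases, and the fibres are constellations.

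Put $e'=\Delta/c=(w/c)e-2g$. In each fibre, $e$ and $e'$ generate, and $x^ke,y^{n-k}e$ is a basis in weight $k$. Finally,
\[
x^ke'=(w/c)\,x^ke-2(u^k/c)\,y^{n-k}e,
\]
and the two coefficients have no common zero. Thus \eqref{eq:star} holds.
\end{proof}

\subsection{Universality}

\begin{theorem}\label{th:king}
Every $\theta\in V_k$ is generic, and $M_\theta\cong X_k$ over $X_0$, with universal family $\scS_k$.
\end{theorem}

\begin{proof}
Genericity is part of Proposition~\ref{pr:criterion}. Let $M$ be a family of $\theta$-stable constellations over $T$. After twisting by a line bundle we may fix a generator $e$ of $M_0^+$. We must show that $(M,e)\cong\phi^*(\scS_k,1)$ for a unique morphism $\phi\colon T\to X_k$. We work on an affine neighbourhood $\Spec A$ of a closed point $p\in T$, shrinking it when necessary, and choose a generator $e'$ of $M_0^-$.

\emph{Step 1: generators.}
By \eqref{eq:star} and Nakayama's lemma, $e$ and $e'$ generate $M$, and $x^ke,y^{n-k}e$ is a basis of $M_k$. Write
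\[
x^ke'=a\,x^ke-2b\,y^{n-k}e,\qquad a,b\in A.
\]
Then $a$ and $b$ do not both vanish at $p$. The ring $S^G$ acts on $Ae$ and on $Ae'$ through two homomorphisms to $A$, and this equation shows that they coincide. So $M$ is an $S_A$-module. Put $g=(ae-e')/2$. Then $e,g$ is a basis of $M_0$, and
\[
g+\beta g=ae,\qquad x^kg=b\,y^{n-k}e.
\]

\emph{Step 2: the case $b(p)\ne0$.}
Rescale $e'$ so that $b=1$, and put $j=k$. Then $(\mathrm R_k)$ holds. Multiplying its last relation by $y^k$ gives $y^ne=u^kg$, and adding the $\beta$-conjugate gives $w=u^ka$. So $(u,a)$ defines a morphism $\phi\colon\Spec A\to U_k$ over $X_0$.

\emph{Step 3: the case $b(p)=0$.}
Rescale $e'$ so that $a=1$. Let $j$ be the largest index such that $x^jg\neq0$ at $p$; then $0\le j<k$. For $0\le i\le k$, put
\[
K_i=\{z\in M_i\mid x^{k-i}z\in Ay^{n-k}e\}.
\]
Then $M_i=Ax^ie\oplus K_i$, so $K_i$ is a line bundle. It contains $y^{n-i}e$ and $x^ig$, and by Lemma~\ref{lm:span} they generate it. Therefore $x^jg$ generates $K_j$, and $y^{n-j-1}e$ generates $K_{j+1}$. Thus $(\mathrm R_j)$ holds for unique $s,t\in A$.

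Multiplying the third relation by $y$ gives $ux^jg=st\,x^jg$, so $u=st$. Multiplying the second by $y^j$ gives $y^ne=tu^jg$, and adding the $\beta$-conjugate gives $w=tu^j$. So $(s,t)$ defines a morphism $\phi\colon\Spec A\to U_j$ over $X_0$.

\emph{Step 4: conclusion.}
In both cases the presentation in Lemma~\ref{lm:family} yields a surjection $\phi^*\scS_k\to M$ sending $1$ to $e$. It is an isomorphism, as both bundles have rank $2n$.

The normalization $b=1$ or $a=1$ determines $e'$. So $j$, $g$ and $\phi$ depend only on $(M,e)$ and $p$. Suppose that $(M,e)\cong\psi^*(\scS_k,1)$, and let $U_j$ be the last chart containing $\psi(p)$. The image $g$ of $y^n/c$ satisfies $(\mathrm R_j)$. If $j<k$, then $s$ vanishes at $\psi(p)$, so at $p$ we have $x^jg\ne0$ and $x^{j+1}g=0$. Steps 1--3 therefore return this $j$, this $g$, and the pullbacks by $\psi$ of the coordinates of $U_j$. Hence near $p$ we have $\psi=\phi$, and the given isomorphism is the one constructed above. This proves uniqueness, and it shows that the local constructions glue.
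\end{proof}

\subsection{Consequences for the wall-and-chamber structure}

\begin{proof}[Proof of Corollary~\ref{cr:main}]
The cone $V_k$ is connected and consists of generic parameters. So it lies in a chamber $V(X_k)$, on which the moduli space is $X_k$. The chambers $V(X_{k-1})$ and $V(X_k)$ are distinct, hence separated by a hyperplane. Both closures contain $W_k$, by \eqref{eq:wall}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Put $\scU(X_k)=\mual(V_k\times\Lambda)$. This set is connected and open, since $\mual$ is a continuous section of the local homeomorphism $\Pi$.

Let $\sigma=\mual(\theta,\lambda)\in\scU(X_k)$. By \S\ref{sc:stab}, the stable objects of class $v$ in the heart of $\sigma$ are the $\theta$-stable constellations. The equivalence $\Phi\times\mathrm{id}_T$ commutes with base change, and a complex whose derived fibres are sheaves is a flat family of sheaves \cite[Lemma 4.3]{Br99}. So $M_\sigma(v)$ and $M_\theta$ have the same moduli functor (compare \cite[\S7.3]{BCZ}), and (1) follows from Theorem~\ref{th:king}.

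The intersection of the closures of $\scU(X_{k-1})$ and $\scU(X_k)$ contains $\mual(W_k\times\Lambda)$, by \eqref{eq:wall}. It is contained in the hypersurface $\Pi^{-1}\{\eta_{k-1}=0\}$. This proves (2).
\end{proof}

\section{Comparison with geometric Bridgeland stability}

\subsection{The pullback functors}
Let $\Psi_k=\Phi\circ\bfL f_k^*\colon D_c(X_k)\to D^b(\scA)$. This functor is fully faithful, because $\bfR f_{k*}\scO_\scY=\scO_{X_k}$. Define modules
\[
P_k=S/(xy,x^{n-k},y^{n-k})\quad(0\le k<n/2),\qquad
P_m^\pm=S/(xy,x^m\pm y^m)\quad(n=2m).
\]
If $n=2m$, then $P_m$ denotes either of $P_m^\pm$. For $p\in R$, the object $\scO_p$, with trivial linearization, is identified with the corresponding $G$-invariant $H$-cluster. By the list of $H$-clusters in \cite{IN}, those supported at the origin are the modules $P_m$. Comparing monomial bases, we see that
\begin{equation}\label{eq:class}
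v-[P_k]=\rho_0^-+\rho_1+\dots+\rho_k,
\end{equation}
where the last term is $\rho_m^\pm$ for $P_m^\pm$. Every $\scO_p$ has the class of some $P_m$. For $k<m$ there are exact sequences
\begin{equation}\label{eq:P}
0\to\rho\to P_k\to P_{k+1}\to0,
\end{equation}
one for each irreducible $\rho$ of level $k+1$, and each $P_{k+1}$ occurs.

\begin{lemma}\label{lm:Psi}
We have $\Psi_k(F)=\bfR\Gamma(X_k,F\otimes\scS_k)$. For $1\le i<k$,
\[
\Psi_k(\scO_{C_i}(-1))=\rho_i.
\]
For $k\geq1$, we have $\Psi_k(\scO_{C_k})=P_{k-1}$, and $\Psi_k(\scO_{C_k}(-1)[1])$ is a module.
\end{lemma}

\begin{proof}
Lemma~\ref{lm:span} and the equality $x^ig=(u^i/c)y^{n-i}$ give
\begin{equation}\label{eq:split}
(\scS_k)_i=\scO x^i\oplus(\scO+u^iL_k^{-1})y^{n-i}
=\scO x^i\oplus L_k^{-1}L_{\min(i,k)}\,y^{n-i}\qquad(0\le i\le m).
\end{equation}
Since $L_k=(\varphi_k^*L_{k-1})(-C_k)$ and $\bfR\varphi_{k*}\scO(C_k)=\scO$, it follows that $\bfR\varphi_{k*}\scS_k=\scS_{k-1}$, as subsheaves of $\bC(x,y)$. By \S\ref{sc:mckay}, the direct image of $\scR$ on $Y$ is $\scS_m$. The first claim now follows from the projection formula.

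On $C_i$ with $i<k$, the line bundles in \eqref{eq:split} are trivial, except for one of degree $1$ in weight $i$. This gives the second claim.

On $C_k$, the bundle \eqref{eq:split} is $\scO\oplus\scO(-1)$ in weights below $k$, and $\scO^{\oplus2}$ in weights $k,\dots,m$. So $\scS_k|_{C_k}(-1)$ has cohomology only in degree $1$, and $\scS_k|_{C_k}$ only in degree $0$. The map $S\to H^0(\scS_k|_{C_k})$ is onto and kills $xy$ and $y^{n-k+1}$. Comparing dimensions identifies its target with $P_{k-1}$.
\end{proof}

\subsection{Construction of the hearts}\label{sc:hearts}
We use three standard facts.
\begin{enumerate}
\item[(H1)] A heart contained in another heart of the same category equals it.
\item[(H2)] Let $\langle\scD_1,\scD_2\rangle$ be a semiorthogonal decomposition, so that $\Hom(\scD_2,\scD_1)=0$. Let $\scE_i\subset\scD_i$ be hearts with $\Hom^{\le0}(\scE_1,\scE_2)=0$. Then $\scE_2*\scE_1$ is a heart \cite[Lemma 2.1]{CP}. It is the one glued from $\scE_1$ and $\scE_2$ in the sense of \cite{BBD}.
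\item[(H3)] Suppose that a heart contains a set $\Sigma$ that generates the triangulated category. If the objects of $\Sigma$ have only scalar endomorphisms, and there are no nonzero maps between distinct ones, then the heart is $\ex{\Sigma}$.
\end{enumerate}
For (H3), note that $\ex{\Sigma}$ is closed under kernels and cokernels \cite{Ringel}. So the objects with all cohomology in $\ex{\Sigma}$ form a triangulated subcategory, which contains $\Sigma$.

The semiorthogonal decompositions for a double cover \cite[Theorem 5.1]{CP}, \cite{IU} and for a blowup \cite{Orlov}, together with Lemma~\ref{lm:Psi}, give
\[
D_c(\scY)=\langle\Psi_kD_c(X_k),\ \scC_k\rangle,\qquad
\scC_m=D_c(R),\qquad\scC_k=\langle P_k,\scC_{k+1}\rangle\quad(k<m).
\]
Here each $P_k$ with $k<m$ is an exceptional object.

We now recall the definitions of \cite[\S3]{N1}. That they produce hearts will be proved below. Put $\scC_m^0=\coh_c(R)[-1]$, and for $k<m$ put
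\[
\widetilde\scC_k^0=\scC_{k+1}^0*\ex{P_k},\qquad
\scC_k^0=P_k^\perp*\ex{P_k}[-1],
\]
where $P_k^\perp=\{E\in\widetilde\scC_k^0\mid\Hom(P_k,E)=0\}$.

A parameter $\theta\in\Theta$ determines a class $\omega$ on $X_k$ by $\omega\cdot C_i=\theta(\Psi_k\scO_{C_i})$. Let $\Omega_k$ be the set of those $\theta$ that are positive on all nonzero objects of $\scC_k^0$, and for which $\omega$ is either ample or the pullback of an ample class on $X_{k-1}$. This set is written $\overline A{}^\dagger(X_k)$ in \cite{N1}.

If $\omega$ is ample, put $\scA_\omega=\coh_c(X_k)$. Otherwise, let $\scA_\omega$ be the perverse heart $\scF_{-1}[1]*\scT_{-1}$ of $\varphi=\varphi_k$, defined by the torsion pair
\[
\scT_{-1}=\{F\mid\varphi^*\varphi_*F\to F\text{ is onto}\},\qquad
\scF_{-1}=\{F\mid\varphi_*F=0\}
\]
in $\coh_c(X_k)$. The objects of this heart that are supported on $C_k$ are iterated extensions of $\scO_{C_k}$ and $\scO_{C_k}(-1)[1]$; see \cite[\S3.1 and Proposition 3.5.7]{VdB}. Finally, put
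\[
\scA_\omega(\scY/X_k)=\scC_k^0*\Psi_k\scA_\omega.
\]
The map $\muge$ of \cite{N1} is the continuous section of $\Pi$ whose heart at each rational point of $\Omega_k\times\scB$ is $\scA_\omega(\scY/X_k)$. Its domain is $(\bigcup_k\Omega_k)\times\scB$, where $\scB$ is a certain open set of parameters $\lambda$.

Let $\Sigma_k$ consist of the following objects:
\begin{itemize}
\item $P_k[-1]$ (both of them, if $k=n/2$);
\item the irreducible representations of level greater than $k$;
\item the objects $\scO_p[-1]$, for $p\in R$ not lying over the origin.
\end{itemize}

\begin{lemma}\label{lm:C}
The category $\scC_k^0$ is a heart in $\scC_k$, and $\scC_k^0=\ex{\Sigma_k}$.
\end{lemma}

\begin{proof}
This is clear for $k=m$. Let $k<m$, and assume it for $k+1$. As $P_k$ is generated in weight $0$, we have $\Hom^{\le0}(P_k,\Sigma_{k+1})=0$. So $\widetilde\scC_k^0$ is a heart by (H2). The exceptional object $P_k$ is simple in it, because $\Hom(\scC_{k+1}^0,P_k)=0$. For $E\in\widetilde\scC_k^0$, the evaluation map $\Hom(P_k,E)\otimes P_k\to E$ is therefore injective, with cokernel in $P_k^\perp$. Thus $(\ex{P_k},P_k^\perp)$ is a torsion pair, and its tilt $\scC_k^0$ is a heart.

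Each object of $\Sigma_k$ other than $P_k[-1]$ either belongs to $\Sigma_{k+1}$ or, by \eqref{eq:P}, lies in $P_{k+1}[-1]*P_k$. It receives no nonzero map from $P_k$, so it lies in $P_k^\perp$. Hence $\Sigma_k\subset\scC_k^0$. By \eqref{eq:P} again, $\Sigma_k$ generates $\scC_k$.

To apply (H3), the only vanishing that is not immediate is $\Ext^1(P_k,\rho)=0$ for $\rho$ of level greater than $k$. It holds because the ideal defining $P_k$ is generated in weights $0$ and $\pm k$, and so has no nonzero map to $\rho$.
\end{proof}

\begin{lemma}\label{lm:region}
We have $\Omega_k=V_k\cup W_k$. The class $\omega$ is ample exactly on $V_k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:Psi} and \eqref{eq:class}, we have $\omega\cdot C_i=\theta(\rho_i)$ for $i<k$, and $\omega\cdot C_k=-\eta_{k-1}$. By Lemma~\ref{lm:C} and \eqref{eq:class}, positivity on $\scC_k^0$ means that $\eta_k>0$ and that $\theta$ is positive in levels greater than $k$. (These conditions imply $\eta_m>0$, which covers the objects $\scO_p[-1]$.) Finally, for $k\ge1$, positivity in level $k$ follows from $\eta_{k-1}\le0<\eta_k$.
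\end{proof}

\subsection{Comparison of the two regions}

\begin{theorem}\label{th:hearts}
For every $\theta\in\Omega_k$ we have $\scA_\omega(\scY/X_k)=\scH_\theta$.
\end{theorem}

\begin{proof}
By (H1), it is enough to show that the left side is a heart and that its two pieces lie in $\scH_\theta$.

\emph{Step 1: $\scA_\omega(\scY/X_k)$ is a heart.}
Let $E\in\Sigma_k$. The complex $\bfR f_{k*}E$ has finite support, since this is true for the generators $\scO_p$ and $P_k,\dots,P_{m-1}$ of $\scC_k$. Its hypercohomology $\Phi(E)^G$ is concentrated in degree $1$. So $\bfR f_{k*}E$ is a sheaf of finite length placed in degree $1$, and it lies in $\scA_\omega[-1]$. By adjunction, $\Hom^{\le0}(\Psi_k\scA_\omega,\scC_k^0)=0$, and (H2) applies.

\emph{Step 2: $\scC_k^0\subset\scH_\theta$.}
We have $\theta\in\Theta_+$ by Lemma~\ref{lm:region}, so the irreducible representations of positive level lie in $\scF_\theta$. Let $P$ be one of the modules $P_i$ or $\scO_p$. It is generated by its one-dimensional weight $0$ part, so $\theta\geq0$ on its proper submodules. Hence $P\in\scT_\theta$ if $\theta(P)<0$, and $P\in\scF_\theta$ otherwise. This gives $\Sigma_k\subset\scH_\theta$. If $k\geq1$, it also gives $P_{k-1}\in\scF_\theta$.

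\emph{Step 3: $\Psi_k\scA_\omega\subset\scH_\theta$.}
We claim that $\scA_\omega$ lies in the extension closure of the following objects:
\begin{enumerate}
\item[(a)] the skyscraper sheaves $\scO_q$;
\item[(b)] the sheaves $\scO_{C_i}(d)$ with $d\in\bZ$ and $\omega\cdot C_i>0$;
\item[(c)] $\scO_{C_k}$ and $\scO_{C_k}(-1)[1]$, if $\theta\in W_k$.
\end{enumerate}
This is clear if $\omega$ is ample. Otherwise, the objects of $\scF_{-1}[1]$ are supported on $C_k$, so they are built from (c). For $F\in\scT_{-1}$, let $F'$ be the largest subsheaf whose support does not contain $C_k$. Then $F'$ is built from (a) and (b). The quotient $F/F'\in\scT_{-1}$ is supported on $C_k$, so it is built from (c). This proves the claim, and we treat the three types in turn.

(a) The module $\Psi_k\scO_q=\scS_k|_q$ is stable for all parameters in $V_k$. So it is $\theta$-semistable, and lies in $\scF_\theta$. If $\theta\in W_k$ and $q\notin C_k$, it is also a fibre of $\scS_{k-1}$, so it is $\theta$-stable by \eqref{eq:wall}.

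(b) By (a), we can choose $q\in C_i$ such that $\scS_k|_q$ is $\theta$-stable, hence simple in $\scH_\theta$. In the triangle
\[
\Psi_k\scO_{C_i}(d-1)\to\Psi_k\scO_{C_i}(d)\to\scS_k|_q
\]
the second map is nonzero, as $\Psi_k$ is faithful. So the first term lies in $\scH_\theta$ if and only if the second does, and it suffices to treat one value of $d$. For this we use $\Psi_k\scO_{C_i}(-1)=\rho_i$ if $i<k$, and $\Psi_k\scO_{C_k}=P_{k-1}$ if $i=k$. Both lie in $\scF_\theta$ by Step~2.

(c) Here $P_{k-1}\in\scF_\theta$ and $\theta(P_{k-1})=0$. For $q\in C_k$, consider the triangle $\scO_{C_k}\to\scO_q\to\scO_{C_k}(-1)[1]$. By Lemma~\ref{lm:Psi}, it identifies $\Psi_k(\scO_{C_k}(-1)[1])$ with $\scS_k|_q/P_{k-1}$. The quotient of a semistable module by a submodule with $\theta=0$ lies in $\scF_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
The common domain is the union of the sets $\Omega_k\times(\scB\cap\Lambda)$. At a rational point of such a set, the two stability conditions have the same central charge, and they have the same heart by Theorem~\ref{th:hearts}. Rational points are dense, both maps are continuous, and $\Stabn(\scY)$ is Hausdorff. So the maps agree.
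\end{proof}

\begin{remark}
Theorem~\ref{th:hearts} also proves that $\muge$ exists on the common domain. Indeed, for $\lambda\in\Lambda$ it shows that the pairs $(-\lambda+\sqrt{-1}\,\theta,\scA_\omega(\scY/X_k))$ form a continuous family of stability conditions with the support property, at irrational points as well. We do not construct $\muge$ for $\lambda\notin\Lambda$, since neither main theorem requires this. Accordingly, our sets $\scU(X_k)$ lie over $V_k\times\Lambda$, whereas those chosen in \cite{N1} lie over $V_k\times\scB$.
\end{remark}

\end{document}
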